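\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cH}{\mathcal{H}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{problem}[definition]{Problem}
\newtheorem{question}[definition]{Question}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
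\newtheorem{fact}[definition]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title[Optimal factorisations by two local Hamiltonians]{Optimal Factorisations of Unitaries\\ by Two Local Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Order of generation, quantum control, spin chains, Ax-Schanuel}
\subjclass[2020]{22E15, 81Q93, 93B05, 11J81}

\begin{abstract}
For every $n\geq 8$ we show that there are two nearest-neighbour Hamiltonians on a chain of $n$ qubits such that every unitary is exactly a product of $4^n$ alternating evolutions under them. No pair of Hamiltonians, local or not, can do with fewer. This follows from a theorem which determines, up to an additive error $O(d)$, the order of generation of $\U(d)$ by any pair of Hermitian matrices satisfying three explicit non-resonance conditions. It is the larger of $d^2$ and a number depending only on the two eigenbases.

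We also show that for even $d\geq 180$ the complex one-parameter subgroups of every non-resonant pair generate $\GL_d(\C)$ with the least possible number, $d^2$, of factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be Hermitian $d\times d$ matrices, where $d\geq 2$. A quantum system which is switched back and forth between the Hamiltonians $A$ and $B$ undergoes an evolution of the form
\begin{equation}\label{eq-product}
e^{it_1A}\,e^{it_2B}\,e^{it_3A}\cdots\qquad(N\text{ factors},\ t_j\in\R).
\end{equation}
The \emph{order of generation} $\ord(A,B)$ is the least $N$ such that every element of $\U(d)$ has this form. Since $\dim\U(d)=d^2$, products of fewer than $d^2$ factors, in whatever order, form a null set. So $\ord(A,B)\geq d^2$.

Orders of generation have been studied since the work of Lowenthal on the rotation group \cite{Low}. Koch and Lowenthal \cite{KL} found them for the complex Lie groups of dimension two and three, Silva Leite \cite{SL} gave bounds for $\mathrm{SO}(n)$, and D'Alessandro \cite{DA} proved that they are finite for all compact connected groups. In quantum control, the expectation that the parameter count is the right answer goes back to Lloyd \cite{Llo}, and the scheme of Harel and Akulin \cite{HA} uses exactly $d^2$ pulses. Kiani, Lloyd and Maity \cite{KLM} found numerically that $d^2$ factors suffice for random dense matrices.

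The Hamiltonians available in a many-body system are local, however. On a chain of $n$ qubits, where $d=2^n$, a \emph{nearest-neighbour} Hamiltonian is a sum of Hermitian operators each acting on two adjacent qubits. These form a real vector space $\cH_n$ of dimension only $O(n)$.

\begin{problem}\label{problem}
Can two fixed local Hamiltonians produce every unitary on $n$ qubits with $4^n$ factors? More generally, what is $\ord(A,B)$?
\end{problem}

Lloyd and Maity \cite{LM} conjectured, for random dense pairs and for certain random nearest-neighbour pairs, that the derivatives of \eqref{eq-product} become a spanning set as soon as the parameter count allows. From this they obtain every unitary with $O(d^2/\varepsilon)$ factors, where $\varepsilon$ is the radius of a ball around the identity that can be reached with $O(d^2)$ factors. A condition on derivatives gives only an open set of products. Problem \ref{problem} asks for every target, with no parameter to spare.

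Write $X_k,Z_k$ for the Pauli matrices on the $k$-th qubit, and put
\[
A_0:=\sum_{k=1}^n2^kZ_k,\qquad B_0:=\sum_{k=1}^n2^kX_k .
\]
Our first result answers the first question.

\begin{theorem}\label{thm-local}
Let $n\geq 8$. There is a neighbourhood of $(A_0,B_0)$ in $\cH_n\times\cH_n$ such that, for almost every pair $(A,B)$ in it, every element of $\U(2^n)$ is a product \eqref{eq-product} with $N=4^n$ and all $t_j>0$. In particular $\ord(A,B)=4^n$.
\end{theorem}

This is deduced from an answer to the second question, valid under the following conditions.

\begin{definition}
A pair $(A,B)$ of complex $d\times d$ matrices is \emph{non-resonant} if
\begin{itemize}
\item[(N1)] the $d$ eigenvalues of $A$ are linearly independent over $\Q$, and so are those of $B$;
\item[(N2)] neither the transition matrix between eigenbases of $A$ and $B$ nor its inverse has a zero entry;
\item[(N3)] $A$ is not conjugate to a scalar multiple of $B$.
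\end{itemize}
\end{definition}

For Hermitian matrices, (N2) says that no eigenvector of $A$ is orthogonal to an eigenvector of $B$. Almost every pair of Hermitian matrices is non-resonant, and so is almost every pair in $\cH_n\times\cH_n$ (Remark \ref{rem-generic}). Note that no algebraic independence is required. This matters, because the $2^n$ eigenvalues of a local Hamiltonian depend on $O(n)$ parameters.

Let $K_A$ and $K_B$ be the groups of unitaries commuting with $A$ and $B$ respectively. Let $\kappa(A,B)$ be the least $k$ such that $\U(d)=K_AK_BK_A\cdots$ with $k$ factors. For matrices with simple spectrum it depends only on the eigenbases, and clearly $\ord(A,B)\geq\kappa(A,B)$. The next theorem says that, up to $O(d)$, this and the dimension are the only obstructions.

\begin{theorem}\label{thm-main}
Let $(A,B)$ be a non-resonant pair of Hermitian matrices, and let $\kappa=\kappa(A,B)$. If $N$ is even and $N\geq\max(d^2,\kappa+108d)$, then every element of $\U(d)$ is a product \eqref{eq-product} with all $t_j>0$. Hence
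\[
\max(d^2,\kappa)\ \leq\ \ord(A,B)\ \leq\ \max(d^2,\kappa+108d)+1,
\]
and $\ord(A,B)=d^2$ if $d$ is even and $\kappa\leq d^2-108d$.
\end{theorem}

With complex times the obstruction $\kappa$ disappears. This solves the problem studied in \cite{KL} for all non-resonant pairs in $\GL_d(\C)$ with $d$ large and even, and to within one factor for $d$ large and odd.

\begin{theorem}\label{thm-complex}
Let $(A,B)$ be a non-resonant pair of complex matrices. If $N$ is even and $N\geq\max(d^2,180d)$, then every element of $\GL_d(\C)$ equals $e^{t_1A}e^{t_2B}\cdots e^{t_NB}$ for some $t_1,\ldots,t_N\in\C$.
\end{theorem}

In the proofs we first let each factor range over a maximal torus. The factorisations of a given target then form an algebraic variety, which we have to intersect with a dense analytic subgroup. For this it is enough to find one point where the variety is transverse to the cosets of the subgroup. The Ax-Schanuel theorem reduces transversality to rank inequalities for algebraic subtori. These have a great deal of slack, and we prove them by inserting short strings of factors whose product is the identity. The combination of Ax-Schanuel with openness and density is due to Kirby \cite[Proposition 6.2]{Kir}, and was carried over to the $j$-function in \cite{AK}. For Theorem \ref{thm-complex}, density is replaced by a theorem of Gallinaro \cite{Gal}.

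The proofs give no bound on the times $t_j$ or on the size of the neighbourhood in Theorem \ref{thm-local}, and we have not tried to optimise the constants.

\section{Preliminaries}\label{section-prelim}

Until Section \ref{section-chains} we fix a pair $(A,B)$ satisfying (N2), with $A$ and $B$ of simple spectrum. Put $\g:=\mathfrak{gl}_d(\C)$.

\subsection{Words}

Let $A_j:=A$ for odd $j$ and $A_j:=B$ for even $j$. Let $T_j\cong(\C^\times)^d$ be the centraliser of $A_j$ in $\GL_d(\C)$, and let $\ft_j$ be its Lie algebra. A \emph{word} of length $N$ is an element $\tau=(\tau_1,\ldots,\tau_N)$ of the torus
\[
\bT:=T_1\times\cdots\times T_N .
\]
Its \emph{product} is $\mu(\tau):=\tau_1\cdots\tau_N$. We identify each tangent space of $\bT$ with $\ft:=\ft_1\oplus\cdots\oplus\ft_N$. The differential of $\mu$, translated on the right to the identity, is
\begin{equation}\label{eq-M}
M_\tau:\ft\to\g,\qquad M_\tau(h)=\sum_{j=1}^N\Ad(\tau_1\cdots\tau_{j-1})h_j .
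\end{equation}
The word $\tau$ is \emph{regular} if $M_\tau$ is surjective. In that case it is a smooth point of its fibre under $\mu$, with tangent space $\ker M_\tau$.

Taking eigenvalues as coordinates identifies $\ft$ with $\C^{Nd}$. A subspace $\h\subseteq\ft$ is \emph{rational} if it is defined over $\Q$, and then $\exp(\h)$ is an algebraic subtorus of $\bT$. We also put
\[
L:=\C A_1\oplus\cdots\oplus\C A_N\subseteq\ft .
\]

For a subspace $\h\subseteq\ft$ let $\h_{\leq k}:=\{h\in\h: h_j=0\text{ for all }j>k\}$. We call $k$ a \emph{pivot} of $\h$ if $\h_{\leq k}$ projects onto $\ft_k$.

\subsection{The Ax-Schanuel theorem and Gallinaro's theorem}

\begin{fact}[{Ax-Schanuel, \cite[Theorem 3]{Ax}}]\label{fact-ax}
Let $S\subseteq\C^r$ be a connected complex submanifold containing $0$, and let $\h$ be the smallest rational subspace containing $S$. Then the Zariski closure of $\{(z,\exp z):z\in S\}$ has dimension at least $\dim\h+\dim S$.
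\end{fact}

The following is the main theorem of \cite{Gal}, with the definitions written out. It is used only for Theorem \ref{thm-complex}.

\begin{fact}\label{fact-gal}
Let $L\subseteq\C^r$ be a linear subspace contained in no proper rational subspace, and let $W\subseteq(\C^\times)^r$ be an irreducible algebraic variety. Suppose that for each rational subspace $\h$, the dimensions of the images of $L$ in $\C^r/\h$ and of $W$ in $(\C^\times)^r/\exp(\h)$ add up to at least $r-\dim\h$. Then $\exp(L)\cap W\neq\emptyset$.
\end{fact}

\subsection{Two lemmas of linear algebra}

In this subsection $T,T'$ are the tori $T_1,T_2$ in either order, $\ft'$ is the Lie algebra of $T'$, and $\pi:P\to\ft'$ is a surjective linear map of finite-dimensional spaces. For a non-zero column vector $u$ and a non-zero row vector $v$ put
\[
R(u):=\{uv':v'u=0\},\qquad C(v):=\{u'v:vu'=0\}.
\]
These are subspaces of $\g$ of dimension $d-1$. Fix a member $e$ of an eigenbasis of $T$, and let $e^*$ be the corresponding member of the dual basis.

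\begin{lemma}\label{lem-row}
Let $E\subseteq\g$ be a subspace and let $f:P\to\g$ be linear. Suppose that $f+\Ad(\sigma)\pi$ has rank at most $\delta$ modulo $E$ for every $\sigma\in T$. Then the images of $R(e)$ and $C(e^*)$ in $\g/E$ have dimension at most $\delta$.
\end{lemma}

\begin{proof}
Let $p:=ee^*$ and $\sigma:=\lambda p+(1-p)$ with $\lambda\in\C^\times$. Then
\[
\Ad(\sigma)y=\lambda\,py(1-p)+\lambda^{-1}(1-p)yp+pyp+(1-p)y(1-p).
\]
Divide $f+\Ad(\sigma)\pi$ by $\lambda$ and let $\lambda\to\infty$. Rank is lower semicontinuous, so the map $y\mapsto py(1-p)$ on $\ft'$ has rank at most $\delta$ modulo $E$. By (N2), all coordinates of $e^*$ with respect to an eigenbasis of $T'$ are non-zero. Hence $e^*\ft'$ is the space of all row vectors, and the image of this map is $R(e)$. For $C(e^*)$, multiply by $\lambda$ and let $\lambda\to0$.
\end{proof}

\begin{lemma}\label{lem-increment}
Let $E\subseteq\g$ be a subspace of codimension $c$ which does not contain $\fsl_d$. For each $\rho\in T'$ let $f_\rho:P\to\g$ be linear. Then there are $\rho\in T'$ and $\sigma\in T$ such that $f_\rho+\Ad(\rho\sigma)\pi$ has rank at least $\sqrt c/3$ modulo $E$.
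\end{lemma}

\begin{proof}
Let $\delta$ be the largest of these ranks. By Lemma \ref{lem-row}, applied to $\Ad(\rho)^{-1}E$, the spaces $R(\rho e)$ and $C(e^*\rho^{-1})$ have dimension at most $\delta$ modulo $E$ for every $\rho\in T'$. By (N2), the vectors $\rho e$ and $e^*\rho^{-1}$ fill dense sets of columns and rows.

Let $\Xi$ be the annihilator of $E$ for the trace form, so that $\dim\Xi=c$. Since $\tr(\xi uv)=v\xi u$, the image of $R(u)$ in $\g/E$ has dimension $\dim(\Xi u+\C u)-1$, and similarly for $C(v)$. By semicontinuity,
\[
\dim(\Xi u+\C u)\leq\delta+1,\qquad\dim(v\Xi+\C v)\leq\delta+1\qquad\text{for all }u,v .
\]
If $\delta=0$ then $\Xi$ consists of scalars, so $E\supseteq\fsl_d$. Hence $\delta\geq1$.

We finish with a standard argument on locally linearly dependent operators (compare \cite{BS}). Choose $u$ with $\dim\Xi u$ maximal, and choose $\xi_1,\ldots,\xi_k\in\Xi$ such that the $\xi_ju$ form a basis of $\Xi u$. If $\xi\in\Xi$ and $\xi u=0$, then $\xi u'\in\Xi u$ for every $u'$. Indeed, otherwise the $k+1$ vectors $\xi_j(u+\varepsilon u')$ and $\xi(u+\varepsilon u')=\varepsilon\xi u'$ would be independent for small $\varepsilon\neq0$. Choose $v$ in the same way. Then every $\xi\in\Xi$ with $\xi u=0$ and $v\xi=0$ has its columns in $\Xi u$ and its rows in $v\Xi$. Such $\xi$ form a space of dimension at most $(\delta+1)^2$, and of codimension at most $2(\delta+1)$ in $\Xi$. Therefore $c<(\delta+2)^2\leq9\delta^2$.
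\end{proof}

\subsection{Blocks}

A \emph{block} centred at $k$, where $3\leq k\leq N-3$, is a string
\[
(\rho,\ \sigma,\ 1,\ \sigma^{-1},\ \rho^{-1},\ 1),\qquad\rho\in T_k,\ \sigma\in T_{k-1},
\]
occupying the positions $k-2,\ldots,k+3$ of a word. Its product is $1$.

\begin{lemma}\label{lem-blocks}
Let $\h\subseteq\ft$ be a subspace and let $r\leq6d$. Let $k_1<\cdots<k_r$ be pivots of $\h$ in $[3,N-3]$ with $k_{a+1}-k_a\geq6$. Fix arbitrary letters outside the intervals $[k_a-2,k_a+3]$. Then these intervals can be filled with blocks so that the resulting word $\tau$ satisfies
\[
M_\tau(\h)\supseteq\fsl_d\qquad\text{or}\qquad\dim M_\tau(\h)\geq rd/6 .
\]
If $r=6d$, the first alternative can be achieved.
\end{lemma}

\begin{proof}
Put $E_0:=0$ and $E_a:=M_\tau(\h_{\leq k_a})$, and let $c_a$ be the codimension of $E_a$. By \eqref{eq-M}, $E_a$ depends only on the first $a$ blocks. We choose the blocks from left to right. If some $E_a$ contains $\fsl_d$ we are done, so suppose that $E_{a-1}$ does not.

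Let $k=k_a$, and let $g$ be the product of the letters preceding the $a$-th block. For $h\in\h_{\leq k}$ we have
\[
M_\tau(h)=f(h)+\Ad(g)\bigl(\Ad(\rho)h_{k-1}+\Ad(\rho\sigma)h_k\bigr),
\]
where $f$ does not depend on the parameters $\rho,\sigma$ of this block. As $k$ is a pivot, Lemma \ref{lem-increment} applies to $\Ad(g)^{-1}E_{a-1}$. It provides a block with $c_a\leq c_{a-1}-\sqrt{c_{a-1}}/3$, and so $\sqrt{c_a}\leq\sqrt{c_{a-1}}-1/6$.

Since $c_0=d^2$, after $r$ steps we get $\sqrt{c_r}\leq d-r/6$. Hence $\dim E_r\geq\frac r6(2d-\frac r6)\geq rd/6$, and $E_r=\g$ if $r=6d$.
\end{proof}

\begin{corollary}\label{cor-regular}
Fix $6d$ disjoint intervals of six positions, and arbitrary letters outside them. The choices of blocks in these intervals which give a regular word form a non-empty Zariski open subset of the torus of all choices. If $A$ and $B$ are Hermitian, this subset contains a choice of unitary blocks.
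\end{corollary}

\begin{proof}
Apply Lemma \ref{lem-blocks} to $\h=\ft$, for which every index is a pivot, and note that $M_\tau(\ft)$ always contains the identity matrix. Unitary choices are Zariski dense in the Hermitian case.
\end{proof}

In the Hermitian case it follows that the products of unitary words of length $36d$ contain a neighbourhood of $1$ in $\U(d)$. As $\U(d)$ is compact and connected, $\kappa(A,B)$ is finite.

\section{Proof of Theorem \ref{thm-main}}\label{section-main}

Let $(A,B)$ be non-resonant. We do not assume that it is Hermitian until Section \ref{subsect-unitary}. Fix a word $(u_1,\ldots,u_\ell)$ with product $U$, and an even integer
\[
N\geq\max(d^2,\ \ell+108d).
\]

\subsection{A component of the fibre}

The variety $\mu^{-1}(U)\subseteq\bT$ may be reducible. We first find one component in which blocks can be placed wherever we need them.

For $M\geq\ell$, the \emph{standard word} of length $M$ is $(u_1,\ldots,u_\ell,1,\ldots,1)$. Let $\mathcal C_M$ be its path component in the set of words of length $M$ with product $U$. Call a string of even length \emph{null} if it can be deformed to $(1,\ldots,1)$ through strings with product $1$. Blocks are null, and so are $(\sigma,1,\sigma^{-1},1)$ and $(1,\sigma,1,\sigma^{-1})$. Inserting or deleting a string of even length preserves the alternation of the two tori.

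\begin{lemma}\label{lem-insert}
Inserting a null string of length $2s$ anywhere in a word of $\mathcal C_M$ gives a word of $\mathcal C_{M+2s}$.
\end{lemma}

\begin{proof}
By continuity it suffices to insert $(1,1)$ in the standard word. The path $(e^{xh},1,e^{(1-x)h})$, $x\in[0,1]$, joins $(1,1,e^h)$ to $(e^h,1,1)$ and has constant product. Such paths move the inserted pair to the end of the word.
\end{proof}

\begin{lemma}\label{lem-component}
There is an irreducible component $F$ of $\mu^{-1}(U)$ with the following properties.
\begin{itemize}
\item[(a)] $F$ contains a regular word. If $A,B$ are Hermitian and the $u_j$ are unitary, it contains a regular unitary word.
\item[(b)] Given at most $6d$ disjoint intervals in $[1,N]$, each of even length at most $6$, one can fix the letters outside them so that every word obtained by filling them with null strings lies in $F$.
\end{itemize}
\end{lemma}

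\begin{proof}
Let $I_a:=[6a-5,6a]$ for $a\in S_0:=\{1,\ldots,18d\}$. For $S\subseteq S_0$ with $|S|\geq6d$, let $X_S$ be the set of words which have a block in $I_a$ for each $a\in S$, and which give a word of $\mathcal C_{N-6|S|}$ when these blocks are deleted. This makes sense because $N-108d\geq\ell$.

The set $X_S\subseteq\mu^{-1}(U)$ is the product of the connected space $\mathcal C_{N-6|S|}$ and a torus. By Corollary \ref{cor-regular}, the regular words form an open subset of $X_S$ which meets each copy of the torus in a non-empty Zariski open set. So they form a connected dense subset of $X_S$. Since they are smooth points of $\mu^{-1}(U)$, they all lie on a single irreducible component $F_S$, and then $X_S\subseteq F_S$.

Consider the words of $X_{S_0}$ whose blocks in $I_a$ are trivial for all $a\notin S$. They belong to $X_S$ by Lemma \ref{lem-insert}, and some of them are regular by Corollary \ref{cor-regular}. Hence $F_S=F_{S_0}$ for every $S$. Call this component $F$. Part (a) follows from Corollary \ref{cor-regular}, with the standard word placed outside the $I_a$.

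For (b), the given intervals meet at most $12d$ of the $I_a$. Choose a set $S$ of $6d$ indices for which $I_a$ meets none of them, and fill these $I_a$ with $1$'s. At least $N-72d\geq\ell$ positions lie outside all these intervals, and we fill them in order with the standard word. Whatever null strings are put in the given intervals, the result lies in $X_S$ by Lemma \ref{lem-insert}.
\end{proof}

\subsection{Ranks on subtori}

For a subspace $\h\subseteq\ft$ put $r(\h):=\max_{\tau\in F}\dim M_\tau(\h)$.

\begin{proposition}\label{prop-rank}
For every rational subspace $\h\subseteq\ft$ we have
\[
r(\h)\geq\dim(L\cap\h)-(N-d^2).
\]
\end{proposition}

\begin{proof}
Let $m:=\dim(L\cap\h)$. By (N1), the only rational subspace of $\ft_k$ containing $A_k$ is $\ft_k$. So if $m=N$ then $\h=\ft$ and $r(\h)=d^2$, as required. If $m\leq N-d^2$ there is nothing to prove. We may therefore assume that $N-d^2<m<N$, and it suffices to show
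\begin{equation}\label{eq-goal}
r(\h)\geq\min(d^2-1,\ m).
\end{equation}

As $h$ runs over the non-zero elements of $L\cap\h$, the position of its last non-zero component takes exactly $m$ values. Each such value $k$ is a pivot of $\h$, because the projection of $\h_{\leq k}$ to $\ft_k$ is rational and contains $A_k$. At least $m-5$ of these pivots lie in $[3,N-3]$, and we can select at least $(m-5)/6$ of them with mutual distances at least $6$. Keep at most $6d$ of the selected ones. Lemmas \ref{lem-component}(b) and \ref{lem-blocks} now give
\begin{equation}\label{eq-bound}
r(\h)\geq\min\Bigl(d^2-1,\ \frac{(m-5)d}{36}\Bigr).
\end{equation}

If $d\leq71$ then
\[
m-5\geq N-d^2-4\geq d(108-d)-4\geq36d,
\]
so \eqref{eq-bound} implies \eqref{eq-goal}. It also does so if $d\geq72$ and $m\geq10$, since then $(m-5)d/36\geq2(m-5)\geq m$.

There remains the case $d\geq72$ and $m\leq9$. Suppose first that some element of $L\cap\h$ has a non-zero component in a position $k$ with $2\leq k\leq N-1$. Then $\h$ projects onto $\ft_k$. Using Lemma \ref{lem-component}(b), place one of the null strings $(\sigma,1,\sigma^{-1},1)$, $(1,\sigma,1,\sigma^{-1})$ so that $\sigma$ is in position $k-1$. As $\sigma$ centralises $\ft_{k+1}$, we get
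\[
M_\tau(h)=f(h)+\Ad(g\sigma)h_k\qquad(h\in\h),
\]
with $f$ and $g$ independent of $\sigma$. Lemma \ref{lem-row} with $E=0$ gives $r(\h)\geq d-1\geq m$.

Otherwise every element of $L\cap\h$ has the form $(aA,0,\ldots,0,bB)$, where we use that $N$ is even. For $\tau\in F$ its image under $M_\tau$ is $aA+b\,UBU^{-1}$. By (N3) this vanishes only if $a=b=0$. So again $r(\h)\geq m$.
\end{proof}

\subsection{Transversality}

\begin{proposition}\label{prop-transverse}
The words $\tau\in F$ with $M_\tau(L)=\g$ form a non-empty Zariski open subset of $F$.
\end{proposition}

\begin{proof}
The condition is open, so assume that it never holds. An irreducible complex variety is not a countable union of proper subvarieties. Hence there is a regular word $\tau\in F$ at which $\dim M_\tau(L)$ is maximal and $\dim M_\tau(\h)=r(\h)$ for every rational $\h$. By assumption,
\[
s:=\dim(L\cap\ker M_\tau)>N-d^2 .
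\]

Near $\tau$, the map $F\to\ft/L$ given by $\tau\exp(z)\mapsto z+L$ has constant rank, and its differential has kernel of dimension $s$. So there is a connected complex submanifold $S\subseteq L$ of dimension $s$, containing $0$, with $\tau\exp(S)\subseteq F$. Let $\h$ be the smallest rational subspace containing $S$, and let $Y$ be the Zariski closure of $\tau\exp(S)$.

The graph of $\exp$ over $S$ lies in $(L\cap\h)\times\tau^{-1}Y$. By Fact \ref{fact-ax},
\[
\dim(L\cap\h)+\dim Y\geq\dim\h+s .
\]
On the other hand $Y$ is irreducible, passes through $\tau$, and lies in $F\cap\tau\exp(\h)$. Comparing tangent spaces at $\tau$ gives
\[
\dim Y\leq\dim(\h\cap\ker M_\tau)=\dim\h-r(\h).
\]
Together these yield $r(\h)\leq\dim(L\cap\h)-s$, which contradicts Proposition \ref{prop-rank}.
\end{proof}

\subsection{Unitary words}\label{subsect-unitary}

\begin{proof}[Proof of Theorem \ref{thm-main}]
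Let $A,B$ be Hermitian and let $U\in\U(d)$. Write $U$ as the product of a unitary word of length $\ell=\kappa$, and apply the above. By Lemma \ref{lem-component}(a), $F$ contains a regular unitary word. There, the restriction of $\mu$ to unitary words is a submersion to $\U(d)$, since its differential complexifies to that of $\mu$. So the nearby unitary words of $F$ form a totally real submanifold of real dimension $Nd-d^2=\dim_\C F$, which is therefore Zariski dense in $F$. By Proposition \ref{prop-transverse} there is a unitary word $\tau\in F$ with $M_\tau(L)=\g$.

For a unitary word $\omega$ define
\[
\Psi_\omega:\R^N\to\U(d),\qquad\Psi_\omega(x):=\omega_1e^{ix_1A_1}\cdots\omega_Ne^{ix_NA_N}.
\]
Then $\Psi_\tau(0)=U$. The skew-Hermitian matrices $\Ad(\tau_1\cdots\tau_{j-1})(iA_j)$ span $\g$ over $\C$, so they span $\mathfrak u(d)$ over $\R$. Thus $\Psi_\tau$ is a submersion at $0$. By the implicit function theorem, for every $\omega$ close enough to $\tau$ there is $x\in(-1,1)^N$ with $\Psi_\omega(x)=U$.

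By (N1) and Kronecker's theorem, $\{e^{iyA_j}:y>1\}$ is dense in $K_{A_j}$. So we may take $\omega_j=e^{iy_jA_j}$ with $y_j>1$. Then $U$ is the product \eqref{eq-product} with $t_j=x_j+y_j>0$.
\end{proof}

\section{Proof of Theorem \ref{thm-complex}}\label{section-complex}

By Corollary \ref{cor-regular} there is a regular word of length $36d$. Hence the products of words of this length contain a dense Zariski open subset $\Omega$ of $\GL_d(\C)$. For any $U\in\GL_d(\C)$ the sets $\Omega$ and $U\Omega^{-1}$ meet, so $U\in\Omega\,\Omega$. As $36d$ is even, $U$ is the product of a word of length $\ell=72d$. The assumption on $N$ is then exactly that of Section \ref{section-main}.

Proposition \ref{prop-transverse} gives $\tau\in F$ with $M_\tau(L)=\g$. This is a smooth point of $F$, and its tangent space $\ker M_\tau$ satisfies $L+\ker M_\tau=\ft$. So for each rational $\h$ the images of $L$ and $\ker M_\tau$ span $\ft/\h$, and the image of $F$ in $\bT/\exp(\h)$ has dimension at least that of the image of $\ker M_\tau$. By (N1), $L$ lies in no proper rational subspace. Thus Fact \ref{fact-gal} applies to $L$ and $F$. A point of $\exp(L)\cap F$ is a word $(e^{t_1A},\ldots,e^{t_NB})$ with product $U$. \qed

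\section{Proof of Theorem \ref{thm-local}}\label{section-chains}

Now let $d=2^n$. We must verify non-resonance and bound $\kappa$ for nearest-neighbour pairs close to $(A_0,B_0)$. By convention $\cH_1$ consists of all Hermitian $2\times2$ matrices. Every $\cH_n$ contains the identity.

\subsection{Spectra of spin chains}

Generic simplicity of the spectrum of a spin chain is studied in \cite{KLW}. We need the following stronger property.

\begin{lemma}\label{lem-spectrum}
Near any point of $\cH_n$ with simple spectrum, the $2^n$ eigenvalues are linearly independent over $\C$ as analytic functions on $\cH_n$.
\end{lemma}

\begin{proof}
Let $P_k:=(1-Z_k)/2$, and denote the eigenvalues and unit eigenvectors by $\lambda_x$ and $|x\rangle$. The derivative of $\lambda_x$ in the direction $P_n$ is $p_x:=\langle x|P_n|x\rangle$. We prove by induction on $n$ that the functions $p_x$ are linearly independent, which implies the lemma. The complement of the discriminant in $\cH_n\otimes\C$ is connected, so by analytic continuation it suffices to check this near one point.

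For $n=1$ and the Hamiltonian $bP_1+\eta X_1$, the two functions are $\frac12\pm\frac b2(b^2+4\eta^2)^{-1/2}$, and they are independent.

Assume the statement for $n$, and work on a ball in $\cH_n$ where the spectrum is simple. Join $x\neq y$ by an edge if the analytic function $|\langle x|P_n|y\rangle|^2$ is not identically zero. This graph is connected. Otherwise $P_n$ would commute with the spectral projection of each component. The sum of the $p_x$ over a component would then be the rank of a continuously varying projection, hence constant, and two constants are linearly dependent.

By the inductive hypothesis we can therefore choose $H$ in the ball such that the numbers $\lambda_x-\lambda_y$ with $x\neq y$ are distinct, the $p_x$ are distinct, and $\langle x|P_n|y\rangle\neq0$ for every edge. Let $H':=H+\varepsilon P_n$, with eigenvalues $\lambda'_y$ and unit eigenvectors $|y'\rangle$, and put $w_{xy}:=|\langle x|y'\rangle|^2$. First-order perturbation theory gives
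\[
\lambda_x-\lambda'_x=-\varepsilon p_x+O(\varepsilon^2),\qquad
w_{xy}=\varepsilon^2\,\frac{|\langle x|P_n|y\rangle|^2}{(\lambda_x-\lambda_y)^2}+O(\varepsilon^3)\quad(x\neq y).
\]
Fix a small $\varepsilon\neq0$. Then the $4^n$ numbers $\lambda_x-\lambda'_y$ are distinct, and $w_{xy}\neq0$ whenever $x=y$ or $xy$ is an edge.

Now consider
\[
H+\varepsilon P_nP_{n+1}+bP_{n+1}+\eta X_{n+1}\in\cH_{n+1}.
\]
For $\eta=0$ this is $H\oplus(H'+b)$, which has simple spectrum when $b$ is large. Up to order $\eta^2$ its eigenvalues are
\[
\lambda_x+\eta^2\sum_y\frac{w_{xy}}{\lambda_x-\lambda'_y-b}
\qquad\text{and}\qquad
\lambda'_y+b-\eta^2\sum_x\frac{w_{xy}}{\lambda_x-\lambda'_y-b}.
\]
Suppose that their derivatives in $b$ satisfy a linear relation, with coefficients $\alpha_x$ and $\beta_y$ respectively. The terms of order $0$ and $2$ in $\eta$ give
\[
\sum_y\beta_y=0,\qquad\sum_{x,y}\frac{(\alpha_x-\beta_y)\,w_{xy}}{(\lambda_x-\lambda'_y-b)^2}=0
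\]
for all $b$ in an interval. The poles are distinct, so $\alpha_x=\beta_y$ whenever $w_{xy}\neq0$. By connectedness all the coefficients are equal, and the first equation shows that they vanish.
\end{proof}

\subsection{Products of the two tori}

The matrices $A_0$ and $B_0$ have simple spectrum. Their eigenbases are the computational and the Hadamard basis, so (N2) holds for them.

\begin{lemma}\label{lem-kappa}
If $A,B$ are Hermitian and close enough to $A_0,B_0$, then $\kappa(A,B)\leq40d$.
\end{lemma}

\begin{proof}
We begin with $(A_0,B_0)$, using the cosine-sine decomposition as in \cite{MVBS}. Call a unitary a \emph{$k$-gate} if it commutes with $Z_j$ for all $j\neq k$. Such a unitary is block diagonal, with $2\times2$ blocks acting on the $k$-th qubit. By the cosine-sine decomposition, a unitary commuting with $Z_1,\ldots,Z_{k-1}$ has the form $V_1WV_2$, where $W$ is a $k$-gate and $V_1,V_2$ are unitaries commuting with $Z_1,\ldots,Z_k$. A unitary commuting with $Z_1,\ldots,Z_{n-1}$ is an $n$-gate. Hence every $U\in\U(d)$ is a product of $d-1$ gates.

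Let $R:=e^{i\pi X/4}$, where $X$ is the Pauli matrix. As $D$ ranges over the diagonal $2\times2$ unitaries, $|(RDR)_{11}|$ takes every value in $[0,1]$. So every element of $\U(2)$ has the form $D_1RD_2RD_3$ with $D_j$ diagonal and unitary. Applying this to each block, we see that every $k$-gate has the form $D_1R_kD_2R_kD_3$, with $D_j\in K_{A_0}$ and $R_k=e^{i\pi X_k/4}\in K_{B_0}$. After merging adjacent diagonal factors, $U$ is the product of a unitary word of length $4d$. By Corollary \ref{cor-regular} we can append $6d$ unitary blocks to obtain a \emph{regular} unitary word of length $40d$ with product $U$.

If $(A,B)$ is close to $(A_0,B_0)$, then $K_A$ and $K_B$ are conjugate to $K_{A_0}$ and $K_{B_0}$ by unitaries close to $1$. By regularity and the implicit function theorem, there are neighbourhoods of $U$ and of $(A_0,B_0)$ such that every unitary in the first is the product of a unitary word of length $40d$ for every pair in the second. Compactness of $\U(d)$ completes the proof.
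\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local}]
Choose a product of balls around $A_0$ and $B_0$ in $\cH_n\times\cH_n$ on which both spectra are simple, (N2) holds and $\kappa\leq40d$. By Lemma \ref{lem-spectrum}, each non-trivial linear relation among the eigenvalues holds only on a null set. There are countably many rational relations, so (N1) holds almost everywhere. For fixed $B$, a failure of (N3) forces one of finitely many non-trivial linear relations among the eigenvalues of $A$. So (N3) holds almost everywhere too.

For $n\geq8$ we have $d\geq256$, and therefore $\kappa+108d\leq148d\leq d^2$. Theorem \ref{thm-main} now applies with $N=d^2=4^n$.
\end{proof}

\subsection{Remarks on other pairs}

\begin{remark}\label{rem-generic}
Almost every pair in $\cH_n\times\cH_n$ is non-resonant, so Theorem \ref{thm-main} applies to it. For (N1) and (N3) the argument just given works near any pair with simple spectra. For (N2), let $\Pi_x$ and $\Pi'_y$ be the spectral projections of $A$ and $B$. Then $\prod_{x,y}\tr(\Pi_x\Pi'_y)$ is a rational function of $(A,B)$ which does not vanish at $(A_0,B_0)$.
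\end{remark}

The restriction to a neighbourhood in Theorem \ref{thm-local} cannot simply be dropped. If $A$ and $B$ are both close to $A_0$, then any product of $4^n$ elements of $K_A\cup K_B$ is close to a diagonal matrix, so $\kappa(A,B)>4^n$. By Theorem \ref{thm-main}, deciding how typical the optimal pairs are is essentially a question about eigenbases.

\begin{question}
Let $A,B\in\cH_n$ have independent standard Gaussian coefficients in the Pauli basis. Does the probability that $\kappa(A,B)\leq4^n-108\cdot2^n$ tend to $1$ as $n\to\infty$?
\end{question}

\end{document}
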